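# One extra codeword: a short proof of the one-shot Marton bound with a common message

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the one-shot Marton inner bound of Liu, Cuff and Verdú. Their mutual covering lemma is replaced by a symmetry argument: add one codeword to the encoder's table of candidates, and observe that a table has at most one strictly largest entry. The resulting bound is slightly stronger than the original, and it controls the probability that either receiver errs.

## 1. The theorem

Write $[n]=\{1,\dots,n\}$. Independent uniform messages $W_i\in[M_i]$, $i=0,1,2$, are sent in one use of a broadcast channel $P_{Y_1Y_2|X}$. Receiver $i\in\{1,2\}$ must recover $(W_0,W_i)$ from $Y_i$. Let $\varepsilon_i$ be its error probability, and let $\varepsilon$ be the probability that at least one receiver errs.

Fix a distribution $P_{UST}$, a map $x(u,s,t)$, a number $\gamma>0$, and positive integers $M_0,M_{10},M_{20},N,L,J,K$. (Our $J,K$ are the $\hat N,\hat L$ of [1].) Put
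$$M=M_0M_{10}M_{20},\qquad M_1=M_{10}N,\qquad M_2=M_{20}L,\qquad \delta=\exp(-\gamma).$$
Let $(U,S,T)\sim P_{UST}$, and let $(Y_1,Y_2)$ be the channel output on input $x(U,S,T)$. Alphabets are standard Borel. As in [1], the information densities
$$\imath(A;B|C)=\log\frac{dP_{AB|C}}{d(P_{A|C}\times P_{B|C})}$$
that appear below are assumed to exist. Let $G$ be the event that all of the following hold:

$$\imath(U,S;Y_1)>\log(MNJ)+\gamma\quad\text{and}\quad \imath(S;Y_1|U)>\log(NJ)+\gamma,\tag{1}$$

$$\imath(U,T;Y_2)>\log(MLK)+\gamma\quad\text{and}\quad \imath(T;Y_2|U)>\log(LK)+\gamma,\tag{2}$$

$$\imath(S;T|U)\le\log(JK)-2\gamma.\tag{3}$$

The main theorem of Liu, Cuff and Verdú [1, Section IV] states that there is a code with
$$\max\{\varepsilon_1,\varepsilon_2\}\le \mathbb P(G^c)+2\delta+e^{-1/\delta}+\frac{\min\{J,K\}-1}{JK\,\delta(1-\delta)}.\tag{4}$$

We prove the following.

**Theorem.** *There is a deterministic code with*
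$$\varepsilon\le \mathbb P(G^c)+2\delta+\eta,\qquad
\eta=\begin{cases}0,&\min\{J,K\}=1,\\[2pt] 1/(\max\{J,K\}+1),&\text{otherwise.}\end{cases}\tag{5}$$

This implies (4) for every choice of the parameters. Indeed, $\max\{\varepsilon_1,\varepsilon_2\}\le\varepsilon$. Also, if $\min\{J,K\}\ge2$, then the last term of (4) is at least $2/\max\{J,K\}>\eta$, because $\delta(1-\delta)\le1/4$.

## 2. Earlier proofs and what is new

The asymptotic bound is due to Marton [2], with the covering proof of El Gamal and van der Meulen [3]. The common-message form used here is that of Liang and Kramer [4]. Verdú [5] gave one-shot bounds for the corner points of the private-message region. The main one-shot approaches that avoid time sharing are as follows.

- **Mutual covering.** The proof in [1] conditions on one codebook and changes measure to a mixture. It applies the inequality $(1-p\alpha/n)^n\le1-p+e^{-\alpha}$ and bounds the tail of a sum of likelihood ratios. The resulting lemma is then integrated over the level sets of the encoder's cost. Other covering lemmas use second moments [6, 7, 8] or, for sharp bounds, Talagrand's inequality [8].

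- **Stochastic likelihood coding.** The argument of Yassaee, Aref and Gohari [9] is the shortest earlier one known to me. It randomizes the encoder and both decoders with normalized likelihood weights, applies Jensen's inequality to the three random normalizers, and converts the result to threshold form. The proof is written for two auxiliaries. The three-auxiliary bound is stated with remainder $17\delta$. Its unloosened form gives the success factor $(1+\delta^2)^{-1}(1+2\delta)^{-2}\approx1-4\delta$ on $G$, which falls short of the coefficient $2$ in (4).

- **Poisson matching.** Li and Anantharam [10] use Poisson-process codebooks and a generalized Poisson matching lemma; see also [11]. They obtain a bound of a different form with a sharper second-order region. We do not claim that refinement.

**The new idea** is Step 1 below. It bounds the quality of the encoder's choice directly, by asking where the largest entry of an array lies. It needs no likelihood weights, moment calculation, convexity or concentration inequality, point process, or integration over level sets. The whole proof uses only symmetry, change of measure and the union bound.

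The proof also settles a point left open in [1]. The argument there bounds the average of each $\varepsilon_i$ over codebooks separately. For a single codebook serving both receivers, its estimates give $4\delta$ in place of $2\delta$. We obtain the stated $2\delta$.

**Borrowed ingredients.** The codebook is the standard one. The encoder is that of [1], with condition (3) included in its score. An auxiliary variable correlated with one codeword also appears in [1], where it is analysed through its mixture density. Decoding to the *first* message that passes a test comes from the dependence-testing bound [12]. Rank arguments for a single codebook appear in [13].

## 3. Proof of the theorem

Assume $J\le K$, by exchanging the receivers if necessary. Assume $\delta\le1/2$, since otherwise (5) is trivial.

### The code

Split $W_1=(W_{10},a)$ and $W_2=(W_{20},b)$, and let $m=(W_0,W_{10},W_{20})$. The message is then a uniform triple $(m,a,b)\in[M]\times[N]\times[L]$. It suffices for receiver 1 to recover $(m,a)$ and for receiver 2 to recover $(m,b)$.

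*Codebook.* Independently for each $m$, draw a *cloud* as follows. Draw $U_m\sim P_U$. Given $U_m$, draw independently
$$S_{maj}\sim P_{S|U=U_m}\quad(a\in[N],\ j\in[J]),\qquad T_{mbk}\sim P_{T|U=U_m}\quad(b\in[L],\ k\in[K]).$$

*Encoder.* Define the *score* $g(u,s,t)$ as the probability that $(u,s,t,Y_1,Y_2)$ satisfies (1)–(3) when $x(u,s,t)$ is sent. Thus $0\le g\le1$, $\mathbb E\,g(U,S,T)=\mathbb P(G)$, and $g=0$ wherever (3) fails. The encoder takes the first $(j,k)$ that maximizes $g(U_m,S_{maj},T_{mbk})$ and sends $x(U_m,S_{maj},T_{mbk})$. Call the maximal score $g^*$. Its distribution does not depend on the message.

*Decoders.* Receiver 1 outputs the lexicographically first $(m',a')$ such that $(U_{m'},S_{m'a'j},Y_1)$ passes test (1) for some $j$. Receiver 2 does the same with the $T$-codewords and test (2). If nothing passes, the output is $(1,1)$.

### Step 1: one extra codeword

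We show that
$$\mathbb E\,g^*\ge\mathbb P(G)-\delta^2-\eta.\tag{6}$$

Fix the message, and abbreviate the encoder's codewords to $U,S_1,\dots,S_J,T_1,\dots,T_K$. For the analysis only, draw one more codeword $T_0\sim P_{T|US}(\cdot\,|U,S_1)$, conditionally independent of the others given $(U,S_1)$. Form the array
$$g_{jk}=g(U,S_j,T_k),\qquad 1\le j\le J,\quad 0\le k\le K.$$
Then $g^*$ is the largest entry outside column $0$. Also $\mathbb E\,g_{10}=\mathbb P(G)$, because $(U,S_1,T_0)\sim P_{UST}$.

If $g_{10}>g^*$, then one of two events occurs:

- $A$: the entry $g_{10}$ is strictly larger than every other entry of the array;
- $B$: $g_{j0}>g^*$ for some $j\ge2$.

*The event $A$.* Let $\mathbb Q$ be the law obtained by instead drawing $T_0$ from $P_{T|U}$, like the other $T_k$. Under $\mathbb Q$, permuting rows or columns preserves the law of the array. At most one entry is strictly largest, so $\mathbb Q(A)\le1/(J(K+1))$. On $A$ we have $g_{10}>0$, so (3) holds for $(U,S_1,T_0)$, that is,
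$$\frac{d\mathbb P}{d\mathbb Q}=\exp\imath(S_1;T_0|U)\le JK\delta^2.$$
Hence $\mathbb P(A)\le JK\delta^2\,\mathbb Q(A)\le\delta^2$.

*The event $B$.* It is empty if $J=1$. Otherwise, delete row $1$. Under $\mathbb P$ and given $U$, the remaining codewords $S_2,\dots,S_J,T_0,\dots,T_K$ are independent, and all the $T_k$ have the same law. So the $K+1$ shortened columns are exchangeable. On $B$, column $0$ has a strictly larger maximum than all the others, and at most one column can have this property. Hence $\mathbb P(B)\le\eta$.

Scores lie in $[0,1]$, so $g^*\ge g_{10}-\mathbf 1_A-\mathbf 1_B$. Taking expectations gives (6).

### Step 2: no earlier message passes

We use the usual change-of-measure bounds: for all $u,y$ and $\theta>0$,
$$P_{US}\{\imath(U,S;y)>\log\theta\}\le\frac1\theta,\qquad P_{S|U=u}\{\imath(S;y|u)>\log\theta\}\le\frac1\theta,\tag{7}$$
and likewise for $T$. These are Markov's inequality for a likelihood ratio of mean one. (On the null set of $y$, or of $(u,y)$, where the mean is not one, set $\imath=-\infty$. This does not change $\mathbb P(G)$.)

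Fix the message $(m,a,b)$, and let
$$Z=\big(U_m,\ (S_{maj})_j,\ (T_{mbk})_k,\ Y_1,\ Y_2\big).$$
With probability $\mathbb E\,g^*$, the chosen codewords and the outputs satisfy (1)–(3). This event is determined by $Z$. When it occurs, both receivers are correct unless a codeword of an earlier message passes its test.

The encoder looks only at codewords in $Z$. So, given $Z$, the other codewords keep their original law given $U_m$. There are two kinds of earlier codeword, and we apply (7) and the union bound to each.

- Some codeword in a cloud $m'<m$ passes with conditional probability at most
$$p_m=(m-1)\Big(NJ\,\frac{\delta}{MNJ}+LK\,\frac{\delta}{MLK}\Big)=2\delta\,\frac{m-1}{M}.$$
- Some codeword in cloud $m$ with $a'<a$ or $b'<b$ passes with conditional probability at most
$$q_{ab}=(a-1)J\,\frac{\delta}{NJ}+(b-1)K\,\frac{\delta}{LK}=\delta\Big(\frac{a-1}{N}+\frac{b-1}{L}\Big).$$

These two events involve different clouds, so they are independent given $Z$. Also $p_m,q_{ab}\le2\delta\le1$. Both receivers are therefore correct with probability at least $(1-p_m)(1-q_{ab})\,\mathbb E\,g^*$.

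For a uniform message, $p_m$ and $q_{ab}$ are independent, and each has mean at most $\delta$. Averaging over messages, and using $g^*\le1$ and then (6), gives
$$1-\mathbb E\,\varepsilon\ \ge\ (1-\delta)^2\,\mathbb E\,g^*\ \ge\ \mathbb E\,g^*-2\delta+\delta^2\ \ge\ \mathbb P(G)-2\delta-\eta.$$
Some codebook is at least as good as the average, which proves (5). ∎

The $\delta^2$ gained in the last display cancels the $\delta^2$ lost in Step 1. This is why the theorem does not need the doubly exponential covering estimate of [1].

## 4. The same argument for any number of codebooks

This section is not needed for the theorem. It is remarked in [1] that the methods there do not readily extend to multivariate covering. Such extensions were later proved by second moments and by concentration [7, 8]. The symmetry argument extends directly.

**Proposition.** *Let $V=(V_1,\dots,V_d)\sim P$. For each nonempty $I\subseteq[d]$, let $r_I=dP_{V_I}/d\prod_{i\in I}P_{V_i}$ and fix $\lambda_I>0$. Let $g$ take values in $[0,1]$, with $g(v)=0$ unless $r_I(v_I)\le\lambda_I$ for all $I$. Draw independent codewords $V_i(1),\dots,V_i(n_i)\sim P_{V_i}$, and let $g^*$ be the largest value of $g(V_1(j_1),\dots,V_d(j_d))$ over $j_i\in[n_i]$. Then*
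$$\mathbb E\,g^*\ge\mathbb E\,g(V)-\sum_{\emptyset\ne I\subseteq[d]}\frac{\lambda_I}{\prod_{i\in I}(n_i+1)}.$$

*Proof.* Add an independent tuple $V(0)=(V_1(0),\dots,V_d(0))\sim P$. Let the *$I$-array* be the array of scores in which index $0$ is allowed exactly in the coordinates of $I$. Fixing the indices in $I$ divides it into $\prod_{i\in I}(n_i+1)$ slices. Let $A_I$ be the event that the slice with all these indices equal to $0$ has a strictly larger maximum than every other slice.

Suppose $g(V(0))>g^*$. Take a minimal $I$ whose array has an entry exceeding $g^*$. Then $I\neq\emptyset$, and by minimality every such entry has index $0$ throughout $I$. So $A_I$ occurs.

The event $A_I$ involves the added tuple only through $V_I(0)$. If the components of $V_I(0)$ were independent, symmetry would bound its probability by $1/\prod_{i\in I}(n_i+1)$. The true law has density $r_I(V_I(0))$ with respect to that one. On $A_I$ the winning slice contains a positive score, so this density is at most $\lambda_I$. Taking expectations in $g^*\ge g(V(0))-\sum_I\mathbf 1_{A_I}$ completes the proof. ∎

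## References

1. J. Liu, P. Cuff and S. Verdú, "One-shot mutual covering lemma and Marton's inner bound with a common message," *Proc. IEEE ISIT*, 2015, 1457–1461. arXiv:1504.04092.
2. K. Marton, "A coding theorem for the discrete memoryless broadcast channel," *IEEE Trans. Inf. Theory* 25 (1979), 306–311.
3. A. El Gamal and E. C. van der Meulen, "A proof of Marton's coding theorem for the discrete memoryless broadcast channel," *IEEE Trans. Inf. Theory* 27 (1981), 120–122.
4. Y. Liang and G. Kramer, "Rate regions for relay broadcast channels," *IEEE Trans. Inf. Theory* 53 (2007), 3517–3535.
5. S. Verdú, "Non-asymptotic achievability bounds in multiuser information theory," *Proc. Allerton Conference*, 2012.
6. J. Radhakrishnan, P. Sen and N. Warsi, "One-shot Marton inner bound for classical-quantum broadcast channel," arXiv:1410.3248.
7. P. Noorzad, M. Effros and M. Langberg, "The multivariate covering lemma and its converse," arXiv:1508.03349.
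8. J. Liu, M. H. Yassaee and S. Verdú, "Sharp bounds for mutual covering," arXiv:1901.00179.
9. M. H. Yassaee, M. R. Aref and A. Gohari, "A technique for deriving one-shot achievability results in network information theory," arXiv:1303.0696.
10. C. T. Li and V. Anantharam, "A unified framework for one-shot achievability via the Poisson matching lemma," arXiv:1812.03616.
11. Y. Liu and C. T. Li, "One-shot coding over general noisy networks," arXiv:2402.06021.
12. Y. Polyanskiy, H. V. Poor and S. Verdú, "Channel coding rate in the finite blocklength regime," *IEEE Trans. Inf. Theory* 56 (2010), 2307–2359.
13. N. Elkayam and M. Feder, "One shot approach to lossy source coding under average distortion constraints," arXiv:2001.03983.
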